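\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\tR}{\widetilde{\mathcal R}}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\dn}{\,d\widetilde\nu}
\newcommand{\eps}{\varepsilon}

\begin{document}
\allowdisplaybreaks

\title[Solvability of the Einstein-scalar field constraint equations]
{A solvability criterion for the constant mean curvature Einstein-scalar field constraint equations on asymptotically hyperbolic manifolds}
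\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the conformal method to produce a constant mean curvature solution of the Einstein-scalar field constraint equations on an asymptotically hyperbolic manifold, with no restriction on the height of the potential. In dimensions three, four and five we also determine exactly when the solution is unique, and we show that this description of uniqueness fails in every higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

Initial data for the Einstein equations must satisfy the constraint equations. For data of constant mean curvature (CMC), the conformal method reduces the constraints to a linear system and one semilinear equation, the Lichnerowicz equation. When gravity is coupled to a scalar field $\psi$ with potential $V$, the coefficient of the critical power in this equation can change sign \cite{CIP}. The usual monotonicity arguments then give neither existence nor uniqueness.

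On an asymptotically hyperbolic $n$-manifold the sign changes where $V(\psi)$ crosses the value $n(n-1)/2$. Sakovich \cite{Sa} proved, under natural decay assumptions, that there is a unique solution if $\sup V(\psi)<n(n-1)/2$. She also showed that there is none if $\inf V(\psi)\geq n(n-1)/2$. Gicquaud \cite{Gi} later found the exact condition for solvability of the vacuum equation, in which the coefficient may vanish but does not change sign. When it does change sign, the existence theorems known to us for solutions of this kind require the part with the unfavorable sign to be small \cite{AR,BMR}.

In this paper we decide the question of solvability for all potentials, under the decay assumptions of \cite{Sa}. We use the fact that the Lichnerowicz operator is concave as a function of the inverse metric, whatever the potential is. This leads to a conformal invariant $\Gamma\geq0$ of the data. Theorems \ref{non-existence} and \ref{existence} state that a solution exists if and only if $\Gamma\leq1$ and a certain Dirichlet eigenvalue is positive. Theorem \ref{number} states that for $n\leq5$ the solution is unique if and only if $\Gamma\in\{0,1\}$, and Theorem \ref{high} shows that the restriction $n\leq 5$ is sharp. The existence theorem of \cite{Sa} belongs to the case $\Gamma=0$.

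\section{The constraint equations and asymptotically hyperbolic manifolds}

\subsection{The conformal method}

Let $M$ be a connected manifold of dimension $n\geq3$. We use the constants
\[
N=\frac{2n}{n-2},\qquad p=N-1,\qquad q=N-2,\qquad k=1+\frac1q=\frac{n+2}{4},
\]
which satisfy $2N=nq$ and $N+2=(n-1)q$. We write $u_\pm=\max\{\pm u,0\}$.

The Einstein-scalar field constraint equations for $(\bar h,\bar K,\bar\psi,\bar\pi)$ are
\begin{equation}\label{constraints}
\begin{split}
R_{\bar h}-|\bar K|^2_{\bar h}+(\trace\bar K)^2&=\bar\pi^2+|d\bar\psi|^2_{\bar h}+2V(\bar\psi),\\
\divergence_{\bar h}\bar K-d(\trace\bar K)&=-\bar\pi\,d\bar\psi,
\end{split}
\end{equation}
where $V$ is a smooth function. In the conformal method \cite{CIP} one prescribes a metric $h$, a transverse traceless tensor $\sigma$, and functions $\tau$, $\psi$, $\pi$. For constant $\tau$, one first solves
\begin{equation}\label{momentum}
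\divergence_h(\D_hW)=-\pi\,d\psi,
\end{equation}
where $\D_h$ is the conformal Killing operator. One then looks for a positive solution of the Lichnerowicz equation
\begin{equation}\label{LE}
\Delta\phi=f(x,\phi),\qquad f(x,u):=\R u+\B u^{p}-\A u^{-N-1}.
\end{equation}
Here $\Delta=\divergence_h\nabla$ and, with $c_n=\frac{n-2}{4(n-1)}$,
\begin{gather*}
\R=c_n\left(R_h-|\nabla\psi|^2\right),\qquad \A=c_n\left(|\sigma+\D_hW|^2+\pi^2\right),\\
\B=c_n\left(\tfrac{n-1}{n}\tau^2-2V(\psi)\right).
\end{gather*}
A solution of \eqref{constraints} is then given by
\begin{equation}\label{reconstructed}
\bar h=\phi^qh,\quad \bar K=\phi^{-2}(\sigma+\D_hW)+\frac\tau n\phi^qh,\quad\bar\psi=\psi,\quad\bar\pi=\phi^{-N}\pi.
\end{equation}

Equation \eqref{LE} is conformally covariant. For a smooth function $\theta>0$ put
\begin{equation}\label{covariance}
\widetilde h=\theta^qh,\qquad \tR=\theta^{-p}(-\Delta\theta+\R\theta),\qquad\tA=\theta^{-2N}\A,
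\end{equation}
and let $\tD$ and $d\widetilde\nu$ be the Laplacian and the volume measure of $\widetilde h$. Then $\phi$ satisfies \eqref{LE} exactly when $\phi/\theta$ satisfies the same equation with $(\tD,\tR,\B,\tA)$ in place of $(\Delta,\R,\B,\A)$.

\subsection{Earlier work}

On a closed manifold with $\R<0$ and $\A\equiv0$, equation \eqref{LE} is the equation of prescribed scalar curvature in the negative case. Kazdan and Warner \cite{KW} used the substitution $v=\phi^{-q}$ to find a necessary condition for its solvability, namely the positivity of the solution of an associated linear equation. Their substitution is our starting point. Rauzy \cite{Ra} characterized solvability for $\B\geq0$ by an eigenvalue of the zero set of $\B$, and proved existence for small $\B_-$. Related existence and multiplicity results are in \cite{Ou,PR,MZ}. For $\A\not\equiv0$, separate necessary conditions and sufficient conditions were found in \cite{HPP,NX}. When $-\Delta+\R$ is coercive, $\B<0$ and $n\leq5$, Premoselli \cite{Pr} showed that there is a threshold for the size of $\A$, with at least two solutions below it, one at it and none above it.

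On noncompact manifolds, the work closest to ours is \cite{Sa} and \cite{Gi}. Gicquaud's condition is that the zero set of $\B\geq0$ has positive local Yamabe invariant, and he allows rough coefficients. The case $\Gamma=0$ of our theorems is the scalar field version of his result, and we claim no novelty for it. For sign-changing $\B$ on complete manifolds, Bianchini, Mari and Rigoli \cite{BMR} (with $\A\equiv0$) and Albanese and Rigoli \cite{AR} obtain solutions when $\B_-$ is sufficiently small. Among recent papers, \cite{CN} treats radial data, and \cite{BDS} treats solutions of finite energy, which do not have the asymptotics required here.

Several techniques below are borrowed. Estimating stable solutions by testing with their powers goes back to Crandall and Rabinowitz \cite{CR}, and Ding and Liu \cite{DL} used stability to reach the threshold in a sign-changing curvature problem on surfaces. Minimax formulas for such thresholds have been developed by Il'yasov \cite{Il}. Our second solution is found by the method of Brezis and Nirenberg \cite{BN}; see \cite{AT} for indefinite nonlinearities. Proving uniqueness by a Pohozaev identity for the difference of two solutions is a device used for supercritical problems, for instance in \cite{Sch}.

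\subsection{Asymptotically hyperbolic geometries}

\begin{definition}
Let $M$ be the interior of a compact manifold $\overline M$ with nonempty boundary, and let $\rho$ be a smooth defining function for the boundary. A smooth metric $h$ on $M$ is \emph{asymptotically hyperbolic} if $g=\rho^2h$ extends to a $C^2$ metric on $\overline M$ with $|d\rho|_g=1$ along the boundary.
\end{definition}

Limits at infinity are limits as $\rho\to0$. We denote by $C^0_\delta$ the space of continuous functions which are $O(\rho^\delta)$, and we put $H^1=W^{1,2}(M,h)$.

We use the following standard facts, see \cite{Lee}. The metric $h$ is complete, interior elliptic estimates hold uniformly on balls of a fixed radius, and $H^1\subset L^s$ for $2\leq s\leq N$. The function $\rho^s$ is integrable for $s>n-1$, and
\begin{equation}\label{laplacian}
\Delta\rho^s=\big(s(s-n+1)+o(1)\big)\rho^s .
\end{equation}
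By completeness, $\int_M\divergence X=0$ whenever $X$ and $\divergence X$ are integrable. By Rellich's theorem, $u\mapsto\int cu^2$ is weakly sequentially continuous on $H^1$ if $c$ is continuous and tends to zero.

\begin{lemma}\label{linear}
Let $c$ be smooth and bounded with $\liminf_{\rho\to0}c\geq n$. Put $L=-\Delta+c$, and let $\lambda_1(L)$ be the infimum of $\int(|\nabla u|^2+cu^2)$ over $u\in H^1$ with $\int u^2=1$.
\begin{itemize}
\item[(i)] If $u$ is smooth, $u\to0$ and $Lu\in C^0_s$ with $0<s<n$, then $u$, $|\nabla u|$ and $\Delta u$ belong to $C^0_s$.
\item[(ii)] If $\lambda_1(L)\leq0$, there is a smooth $\xi>0$ with $\xi\to0$ and $L\xi=\lambda_1(L)\xi$.
\item[(iii)] If $0\leq\lambda<\lambda_1(L)$, then $L-\lambda$ is coercive on $H^1$. For every nonzero $\chi\geq0$ in $C^\infty_c(M)$ there is a smooth $\xi>0$ with $\xi\to0$ and $L\xi=\lambda\xi+\chi$.
\end{itemize}
\end{lemma}

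\begin{proof}
(i) By \eqref{laplacian}, $L\rho^s\geq\frac12(n-s)(1+s)\rho^s$ and $c>0$ near infinity. The maximum principle gives $|u|\leq C\rho^s$. The equation and the interior estimates give the other bounds.

(ii) Write $c=\max\{c,1\}-(1-c)_+$, where the last term has compact support. A normalized minimizing sequence is bounded in $H^1$ and satisfies $\int(1-c)_+u_j^2\geq1-o(1)$. Hence a weak limit $u$ is nonzero, and it minimizes the Rayleigh quotient by lower semicontinuity. Take $\xi=|u|$.

(iii) Coercivity holds because $c$ is bounded and $\lambda<\lambda_1(L)$. The Lax--Milgram theorem gives $\xi\in H^1$, and testing with $\xi_-$ shows that $\xi\geq0$.

In both (ii) and (iii), $\xi>0$ by the strong maximum principle, and $\xi\to0$ by the interior estimates, since $\xi\in L^2$.
\end{proof}

\section{Main results}

Let $(M,h)$ be asymptotically hyperbolic and let all the data be smooth on $M$. As in \cite{Sa}, we take $\tau=n$ and normalize $R_h=-n(n-1)$. By \cite{ACF,AC}, every smoothly compactifiable asymptotically hyperbolic metric can be normalized in this way by a conformal factor tending to $1$.

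\subsection{The momentum constraint}

Equation \eqref{momentum} involves neither $\phi$ nor $V$. Its solvability in weighted H\"older spaces is discussed in \cite[Section 3.1]{Sa}, and we take a solution $W$ as given. Throughout the paper we assume that, for some $0<\delta<n$,
\begin{equation}\label{assumptions}
\inf V(\psi)>-\infty,\quad 2V(\psi)+|\nabla\psi|^2\in C^0_\delta,\quad|\sigma+\D_hW|^2+\pi^2\in C^0_\delta .
\end{equation}
Apart from the larger range of $\delta$, these are the hypotheses of the existence theorem of \cite{Sa} with the condition $\sup V(\psi)<n(n-1)/2$ removed.

\subsection{The Hamiltonian constraint}

By a \emph{solution} we mean a smooth function $\phi>0$ which satisfies \eqref{LE} and tends to $1$ at infinity. With $\kappa=n/q$, our assumptions imply
\begin{equation}\label{H}
\R\leq-\kappa,\qquad\A\geq0,\qquad\R,\B\in L^\infty,\qquad\A,\ \R+\B\in C^0_\delta .
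\end{equation}
Only \eqref{H} will be used in Sections \ref{sec-non}--\ref{sec-mult}. In particular, the results there remain valid if a function in $C_c^\infty(M)$ is added to $\B$.

The linearization of \eqref{LE} at a solution $\phi$ is $L_\phi=-\Delta+\partial_uf(x,\phi)$. Since $\partial_uf(x,\phi)=-q\R+o(1)$ and $-q\R\geq n$, Lemma \ref{linear} applies to it. We call $\phi$ \emph{stable} if $\lambda_1(L_\phi)\geq0$.

Two numbers decide solvability. By \eqref{H}, the set
\[
Z=\{\B\leq0\}=\{V(\psi)\geq n(n-1)/2\}
\]
is compact. With $Q(u)=\int_M(|\nabla u|^2+\R u^2)$ and $\inf\emptyset=+\infty$, the first number is
\[
\lambda(Z)=\inf\left\{Q(u):u\in H^1,\ u=0\text{ a.e. outside }Z,\ \|u\|_{L^2}=1\right\},
\]
as in \cite{Ra,Gi}. The second is defined as follows.

\begin{definition}
A \emph{test pair} $(\theta,\mu)$ consists of smooth functions $\theta>0$ and $\mu\geq0$ such that $\theta\to1$, the functions $|\nabla\theta|$ and $\Delta\theta$ are bounded, and $\mu$, $|\nabla\mu|$, $\Delta\mu$ are integrable. In the notation \eqref{covariance}, set
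\begin{gather*}
J(\theta,\mu)=\frac{n-1}{n^{n/(n-1)}}\int_M\left(\frac{\big(q^{-1}\tD\mu+\tR\mu\big)_+^{\,n}}{\tA\,\mu}\right)^{\frac1{n-1}}\dn,\\
\Gamma=\sup_{(\theta,\mu)}\ \frac{\int_M\B_-\,\mu\dn}{\int_M\B_+\,\mu\dn+J(\theta,\mu)} .
\end{gather*}
The conventions are $0/0=0$, $a/\infty=0$, and $a/0=\infty$ for $a>0$.
\end{definition}

The functional $J$ does not depend on $\B$. The condition $\Gamma\leq1$ means that
\begin{equation}\label{criterion}
\int_M\B\mu\dn+J(\theta,\mu)\geq0\quad\text{for all test pairs,}
\end{equation}
which is a family of inequalities that are affine in the potential.

\begin{remark}\label{zero}
We have $\Gamma=0$ if and only if $\B\geq0$, that is, $V(\psi)\leq n(n-1)/2$. One direction is clear. For the other, solve $-\Delta\mu-q\R\mu=\chi$ by Lemma \ref{linear}(iii). Then $\mu>0$, the pair $(1,\mu)$ is a test pair by Lemma \ref{linear}(i), and $J(1,\mu)=0$. So $\Gamma>0$ if $\B_-\not\equiv0$. For these particular pairs, \eqref{criterion} is the counterpart of the condition of Kazdan and Warner.
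\end{remark}

\subsection{The main theorems}

We first state the obstructions.

\begin{theorem}\label{non-existence}
Assume \eqref{assumptions}. If $\lambda(Z)\leq0$ or $\Gamma>1$, then the Lichnerowicz equation \eqref{LE} has no solution.
\end{theorem}

The next theorem says that there are no others, in any dimension $n\geq3$.

\begin{theorem}\label{existence}
Assume \eqref{assumptions}. If $\lambda(Z)>0$ and $\Gamma\leq1$, then \eqref{LE} has a solution. There is a smallest solution, and it is the only stable one. Every solution satisfies $\phi-1\in C^0_\delta$ and gives, through \eqref{reconstructed}, a solution of the constraint equations \eqref{constraints}.
\end{theorem}

Since $\Gamma$ is homogeneous of degree one in $\B_-$, the inequality $\Gamma\leq1$ is the sharp form of the assumption that $\B_-$ is small. The same invariant governs uniqueness.

\begin{theorem}\label{number}
Assume \eqref{assumptions} and $\lambda(Z)>0$.
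\begin{itemize}
\item[(i)] If $0<\Gamma<1$ and $n\leq5$, then there are at least two solutions.
\item[(ii)] If $\Gamma=0$ or $\Gamma=1$, then there is exactly one solution.
\end{itemize}
\end{theorem}

Statement (i) is false on every asymptotically hyperbolic manifold of higher dimension.

\begin{theorem}\label{high}
Let $n\geq6$ and assume \eqref{assumptions}. Suppose that $V(\psi)\leq n(n-1)/2$, with equality at a single point $x_0$, which is a nondegenerate maximum of $V\circ\psi$. Let $\omega\geq0$ be a smooth function on $\mathbb R$ which vanishes on $(-\infty,1]$ and equals $1$ near $n(n-1)/2$. Then, for all small $\eps>0$, the data with potential $V+\eps\,\omega\circ V$ satisfy $\lambda(Z)>0$ and $0<\Gamma<1$, and there is exactly one solution.
\end{theorem}

For an example, take $V(s)=\frac{n(n-1)}2s^2$ and a compactly supported $\psi\geq0$ whose maximum is $1$ and is attained at one nondegenerate point. We do not determine the number of solutions for general data with $n\geq6$ and $0<\Gamma<1$.

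Finally, the criterion gives a formula for the largest admissible size of the momenta.

\begin{corollary}\label{threshold}
Assume \eqref{assumptions}, $\lambda(Z)>0$, $\A\not\equiv0$ and $\B_-\not\equiv0$. Put
\[
t_*=\inf\left\{\left(\frac{J(\theta,\mu)}{-\int\B\mu\dn}\right)^{\frac{n-1}2}:\ (\theta,\mu)\text{ a test pair},\ \int\B\mu\dn<0\right\}\in[0,\infty].
\]
For $0<t<\infty$ replace $(\sigma,\pi,W)$ by $(t\sigma,t\pi,tW)$. Then there is no solution if $t>t_*$, and exactly one if $t=t_*$. If $t<t_*$ there is at least one, and there are at least two when $n\leq5$. If $\A\B_-\not\equiv0$, then $t_*<\infty$.
\end{corollary}

\section{Proof of Theorem \ref{non-existence}}\label{sec-non}

Let $\phi>0$ be smooth and put $v=\phi^{-q}$. Then
\[
\Delta v=-q\phi^{-p}\Delta\phi+q(q+1)\phi^{-N}|\nabla\phi|^2,\qquad\frac{|\nabla v|^2}v=q^2\phi^{-N}|\nabla\phi|^2,
\]
and therefore
\begin{equation}\label{concave}
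\phi^{-p}\big(-\Delta\phi+f(x,\phi)\big)=\frac1q\Delta v-\frac kq\frac{|\nabla v|^2}{v}+\R v-\A v^n+\B .
\end{equation}
The right hand side is concave in $v$, and $\B$ enters it only as a source term.

\begin{lemma}\label{duality}
Let $\phi$ be a solution, let $(\theta,\mu)$ be a test pair, and put $v=(\theta/\phi)^q$. Then
\[
\int_M\B\mu\dn+J(\theta,\mu)\geq\frac kq\int_M\mu\,\frac{|dv|^2_{\widetilde h}}{v}\dn .
\]
\end{lemma}

\begin{proof}
The functions $\phi$, $\phi^{-1}$ and $\Delta\phi$ are bounded, hence so is $|\nabla\phi|$. It follows that $v$, $v^{-1}$, $|dv|_{\widetilde h}$ and $\tD v$ are bounded, so that $\int\mu\tD v\dn=\int v\tD\mu\dn$. Apply \eqref{concave} to $\phi/\theta$ in the metric $\widetilde h$, multiply by $\mu$ and integrate. This gives
\[
\frac kq\int\mu\frac{|dv|^2_{\widetilde h}}v\dn=\int\B\mu\dn+\int\Big(\big(q^{-1}\tD\mu+\tR\mu\big)v-\tA\mu\,v^n\Big)\dn .
\]
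The last integral is at most $J(\theta,\mu)$, by Young's inequality
\[
bv-av^n\leq\frac{n-1}{n^{n/(n-1)}}\left(\frac{b_+^n}{a}\right)^{\frac1{n-1}}\qquad(v>0,\ a\geq0,\ b\in\mathbb R).\qedhere
\]
\end{proof}

Suppose now that a solution $\phi$ exists. Lemma \ref{duality} gives \eqref{criterion}, so $\Gamma\leq1$. For compactly supported $\eta\in H^1$, multiplying \eqref{LE} by $\phi\eta^2$ and integrating yields
\begin{equation}\label{ground}
Q(\phi\eta)=\int_M\phi^2|\nabla\eta|^2+\int_M\big(\A\phi^{-N}-\B\phi^N\big)\eta^2 .
\end{equation}
If $\eta$ vanishes outside $Z$, the last integral is nonnegative. The Poincar\'e inequality on a bounded domain containing $Z$ then gives $Q(\phi\eta)\geq C^{-1}\int(\phi\eta)^2$. Hence $\lambda(Z)>0$, and Theorem \ref{non-existence} is proved.

\section{Sub- and supersolutions}

A \emph{supersolution} is a smooth function $\phi>0$ with $\phi\to1$ and $\Delta\phi\leq f(x,\phi)$. We use the barriers of \cite{AC,Sa}. Let $\gamma=\min\{\delta,1\}$. By \eqref{laplacian} and \eqref{H}, there is $c_1>0$ such that, for all small $\rho_0>0$,
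\[
\B\geq\kappa/2,\qquad\R+p\B\geq0,\qquad\Delta\rho^\gamma\leq-c_1\rho^\gamma\qquad\text{on }\{\rho\leq\rho_0\}.
\]
On this set we have, for some constant $C_1$,
\begin{equation}\label{barrier}
\begin{aligned}
f(x,u)&\leq(\R+\B)u\leq C_1\rho^\gamma&&\text{if }0<u\leq1,\\
f(x,u)&\geq f(x,1)\geq-C_1\rho^\gamma&&\text{if }u\geq1 .
\end{aligned}
\end{equation}
Choose $c_0\in(0,1)$ with $c_0^q\sup\B<\kappa$, so that $f(x,u)<0$ on $M$ for $0<u\leq c_0$. For $K>\max\{C_1/c_1,\rho_0^{-\gamma}\}$, the function
\[
\underline u=\max\{c_0,\,1-K\rho^\gamma\}
\]
satisfies $\Delta\underline u\geq f(x,\underline u)$ weakly.

Every supersolution $\phi$ lies above $\underline u$. Indeed, $\phi$ cannot have a minimum with value at most $c_0$, because $\Delta\phi<0$ there. A negative minimum of $\phi-1+K\rho^\gamma$ would occur at a point with $\rho<\rho_0$ and $\phi<1$. The Laplacian of this function at such a point is at most $(C_1-Kc_1)\rho^\gamma<0$, which is impossible.

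\begin{proposition}\label{minimal}
Suppose that a supersolution exists, or that $\inf\B>0$. Then there is a solution $\phi_*$ which lies below every supersolution, and $\phi_*$ is stable.
\end{proposition}

\begin{proof}
In the first case let $\overline u$ be a supersolution. In the second, take a constant $C_+>1$ with $f(x,C_+)\geq0$ on $M$, and let $\overline u=\min\{C_+,1+K'\rho^\gamma\}$. For large $K'$ we have $\Delta\overline u\leq f(x,\overline u)$ weakly, by \eqref{barrier}. In both cases $\underline u\leq\overline u$ and $\overline u\to1$.

Exhaust $M$ by smooth bounded domains. On each of them, monotone iteration \cite{Sat} starting from $\underline u$, with the boundary values of $\underline u$, converges to a function which satisfies \eqref{LE}. This function lies above $\underline u$, below $\overline u$, and below every supersolution. By the interior estimates, a subsequence converges on $M$ to a solution $\phi_*$ with the same bounds.

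Suppose that $\lambda_1=\lambda_1(L_{\phi_*})<0$, and take $\xi$ from Lemma \ref{linear}(ii). As $\xi$ is bounded,
\[
-\Delta(\phi_*-\eps\xi)+f(x,\phi_*-\eps\xi)=-\eps\lambda_1\xi+O(\eps^2\xi^2)\geq0
\]
for small $\eps>0$. So $\phi_*-\eps\xi$ is a supersolution below $\phi_*$, a contradiction.
\end{proof}

\begin{remark}
Fix the data other than $V$. Among the potentials satisfying \eqref{assumptions}, those for which a solution exists form a convex set. Indeed, by \eqref{concave}, a convex combination of the functions $v=\phi^{-q}$ gives a supersolution for the same combination of the potentials.
\end{remark}

We next relate stability to $\Gamma$. Let $\phi$ be a solution and take $\theta=\phi$ in \eqref{covariance}. Then $\tR=\tA-\B$. Since $u\,\partial_uf-f=q\B u^p+(N+2)\A u^{-N-1}$, we have
\begin{equation}\label{conjugate}
L_\phi(\phi\eta)=\phi^{p}\big(-\tD\eta+\widetilde c\,\eta\big),\qquad\widetilde c:=q\big(\B+(n-1)\tA\big).
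\end{equation}
Thus $\phi$ is stable if and only if, for all $\eta\in H^1$,
\begin{equation}\label{stable}
\int\big(|d\eta|^2_{\widetilde h}+\widetilde c\,\eta^2\big)\dn=\int\phi^2|\nabla\eta|^2+q\int\big(\B\phi^N+(n-1)\A\phi^{-N}\big)\eta^2\geq0 .
\end{equation}

\begin{proposition}\label{alternative}
Let $\phi$ be a stable solution.
\begin{itemize}
\item[(i)] If $\lambda_1(L_\phi)>0$, then $\Gamma<1$. Moreover, for every $\chi\geq0$ in $C_c^\infty(M)$, the equation with $\B-\eps\chi$ in place of $\B$ has a solution for all small $\eps>0$.
\item[(ii)] If $\lambda_1(L_\phi)=0$, then $\Gamma=1$. Moreover, there is a test pair $(\phi,\mu)$ with $\mu>0$ and
\begin{equation}\label{extremal}
-\int\B\mu\dn=J(\phi,\mu)=(n-1)\int\tA\mu\dn .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
(i) We may assume that $\chi\not\equiv0$. By Lemma \ref{linear}(iii) there is $\xi>0$ with $\xi\to0$ and $L_\phi\xi=\frac12\lambda_1(L_\phi)\xi+\chi$. For small $s>0$,
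\[
-\Delta(\phi+s\xi)+f(x,\phi+s\xi)=s\chi+\tfrac s2\lambda_1(L_\phi)\xi+O(s^2\xi^2)\geq s\chi .
\]
Hence $\phi+s\xi$ is a supersolution for $\B-\eps\chi$ when $\eps\sup(\phi+s\xi)^p\leq s$, and Proposition \ref{minimal} gives a solution. Now take $\chi\geq\B_-$. Lemma \ref{duality}, applied with $\B-\eps\chi$, gives $\int\B\mu\dn+J(\theta,\mu)\geq\eps\int\B_-\mu\dn$ for all test pairs. So $\Gamma\leq(1+\eps)^{-1}$.

(ii) By Lemma \ref{linear} there is $\xi>0$ with $L_\phi\xi=0$ such that $\xi$, $|\nabla\xi|$ and $\Delta\xi$ are $O(\rho^{n-1/2})$, hence integrable. With $\mu=\xi/\phi$, the pair $(\phi,\mu)$ is a test pair, and $\tD\mu=\widetilde c\mu$ by \eqref{conjugate}. Consequently
\[
q^{-1}\tD\mu+\tR\mu=n\tA\mu,
\]
which gives the second equality in \eqref{extremal}. The first then follows from $\int\widetilde c\mu\dn=\int\tD\mu\dn=0$. Since $\int\B_+\mu\dn>0$, the quotient in the definition of $\Gamma$ equals $1$ for this pair. Together with Theorem \ref{non-existence}, this gives $\Gamma=1$.
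\end{proof}

We also need the Keller--Osserman bound.

\begin{lemma}\label{KO}
Suppose that $\B\geq b>0$ on an open set $U$, and let $U'\subset U$ be compact. Then every solution satisfies $\phi+|\nabla\phi|\leq C$ on $U'$, where $C$ depends on the coefficients only through $b$ and their $L^\infty$ norms.
\end{lemma}

\begin{proof}
Since $\phi\geq c_0$, we have $\Delta\phi\geq b\phi^p-C\phi$ in $U$. Let $\eta\in C_c^\infty(U)$ with $0\leq\eta\leq1$. At a positive maximum of $\eta^{2/q}\phi$ we have $\nabla\log\phi=-\frac2q\nabla\log\eta$ and $\Delta\log\phi\leq-\frac2q\Delta\log\eta$. Hence $\Delta\phi\leq C\eta^{-2}\phi$ at that point. It follows that $\eta^2\phi^q\leq C$ there, and so everywhere. The interior estimates then bound the gradient.
\end{proof}

\section{Existence}

We prove Theorem \ref{existence} by deforming $\B$. Fix a nonzero $\chi\geq0$ in $C_c^\infty(M)$ which is positive on $Z$, and put $\B_s=\B+s\chi$. The main step is a compactness statement. It holds in all dimensions and requires no regularity of the zero set of $\B$.

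\begin{proposition}\label{compactness}
Suppose that $\lambda(Z)>0$. Let $s_j\geq0$ converge to $s$, and let $\phi_j$ be a stable solution for $\B_{s_j}$. Then a subsequence of $\phi_j$ converges in $C^\infty_{\mathrm{loc}}$ to a solution for $\B_s$.
\end{proposition}

\begin{proof}
All constants below are independent of $j$. Take $\rho_0$ so small that $\chi=0$ on $\{\rho\leq\rho_0\}$. One function $\underline u$ serves for all $j$, so $\phi_j\geq\underline u\geq c_0$. Let $\Omega=\{\rho>\rho_0/2\}$, and let $\zeta\in C_c^\infty(M)$ be a cutoff function equal to $1$ near $\overline\Omega$. By Lemma \ref{KO},
\begin{equation}\label{collar}
\phi_j+|\nabla\phi_j|\leq C\quad\text{on }\supp\zeta\setminus\Omega .
\end{equation}
Eliminating the term containing $\B_{s_j}$ between \eqref{ground} and \eqref{stable}, we obtain
\begin{equation}\label{eliminated}
Q(\phi_j\eta)\leq k\int\phi_j^2|\nabla\eta|^2+n\int\A\phi_j^{-N}\eta^2\qquad\text{for }\eta\in C_c^\infty(M).
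\end{equation}

We first show that $m_j=\|\zeta\phi_j\|_{L^2}$ is bounded. With $\eta=\zeta$, \eqref{collar} and \eqref{eliminated} give $Q(\zeta\phi_j)\leq C$. Suppose that $m_j\to\infty$ along a subsequence. The functions $w_j=\zeta\phi_j/m_j$ are bounded in $H^1$, so we may assume that they converge to some $w$, weakly in $H^1$ and strongly in $L^2$ and $L^p$. Then $\|w\|_{L^2}=1$ and $Q(w)\leq0$, and $w=0$ outside $\Omega$ by \eqref{collar}. For $\xi\in C_c^\infty(\Omega)$ the equation gives
\[
\int\B_{s_j}w_j^p\,\xi=m_j^{-p}\int\Big(\phi_j(\Delta\xi-\R\xi)+\A\phi_j^{-N-1}\xi\Big)=O(m_j^{1-p}).
\]
Hence $\B_sw^p=0$ almost everywhere. As $\B_s>0$ outside $Z$, the function $w$ vanishes there. This contradicts $\lambda(Z)>0$.

Next we gain integrability. Take $\eta=\zeta\phi_j^{2/n}$ in \eqref{eliminated}, and put $a=1+2/n$ and $y_j=\zeta\phi_j^{a}$. In $\Omega$ we have
\[
k\phi_j^2|\nabla\eta|^2=k\Big(\frac2{n+2}\Big)^2|\nabla y_j|^2=\frac1{n+2}|\nabla y_j|^2,
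\]
so this term can be absorbed in $Q(y_j)$. Using \eqref{collar} and $\phi_j\geq c_0$, we find $\|y_j\|_{H^1}\leq C\|y_j\|_{L^2(\Omega)}$. The Sobolev and H\"older inequalities give
\[
\|\phi_j\|_{L^{Na}(\Omega)}\leq C\|\phi_j\|_{L^{2a}(\Omega)}\leq C\|\phi_j\|_{L^{Na}(\Omega)}^{1-\vartheta}\|\phi_j\|_{L^2(\Omega)}^{\vartheta}
\]
for some $\vartheta\in(0,1)$. Thus $\phi_j$ is bounded in $L^{Na}(\supp\zeta)$. Equivalently, $\phi_j^q$ is bounded in $L^{(n+2)/2}(\supp\zeta)$.

Now $-\Delta\phi_j\leq(C\phi_j^q)\phi_j$, and the coefficient $C\phi_j^q$ is bounded in a Lebesgue space with exponent greater than $n/2$. The local boundedness theorem for subsolutions \cite[Theorem 4.1]{HL} bounds $\sup_\Omega\phi_j$ by a multiple of $\|\phi_j\|_{L^2(\supp\zeta)}$. So $\phi_j\leq C$ on $\overline\Omega$.

Finally, choose $K'>C_1/c_1$ such that $\phi_j\leq1+K'\rho^\gamma$ on $\overline\Omega$. By \eqref{barrier}, the function $\phi_j-1-K'\rho^\gamma$ cannot have a positive maximum outside $\Omega$. Hence $\underline u\leq\phi_j\leq1+K'\rho^\gamma$ on $M$, and the interior estimates complete the proof.
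\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $\Sigma$ be the set of $s\geq0$ for which the equation with $\B_s$ has a solution. For large $s$ we have $\inf\B_s>0$, so $\Sigma\neq\emptyset$. By Propositions \ref{minimal} and \ref{compactness}, the number $s_*=\inf\Sigma$ belongs to $\Sigma$, and there is a stable solution $\phi$ for $\B_{s_*}$.

Suppose that $s_*>0$. Then $\lambda_1(L_\phi)=0$, since otherwise Proposition \ref{alternative}(i) would give a smaller element of $\Sigma$. Proposition \ref{alternative}(ii), applied with $\B_{s_*}$, provides a test pair with
\[
\int\B\mu\dn+J(\phi,\mu)=-s_*\int\chi\mu\dn<0 .
\]
This contradicts \eqref{criterion}. Thus $s_*=0$, and \eqref{LE} has a solution. By Proposition \ref{minimal} it has a smallest solution $\phi_*$, which is stable.

Let $\phi$ be any stable solution. Take $\theta=\phi$, and put $v=(\phi/\phi_*)^q$ and $z=v-1\geq0$. From \eqref{concave} in the metric $\widetilde h$, together with $\tR=\tA-\B$ and $v^n\geq1+nz$, we get
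\[
-\tD z+\widetilde cz\leq-k\,|dz|^2_{\widetilde h}/v .
\]
Multiply by $z_\eps=(z-\eps)_+$, which has compact support, and use \eqref{stable}. Since $\widetilde c\geq0$ outside the compact set $Z$,
\[
k\int z_\eps\frac{|dz|^2_{\widetilde h}}v\dn\leq-\eps\int\widetilde c\,z_\eps\dn\leq C\eps .
\]
Letting $\eps\to0$ shows that $z$ is constant. As $z\to0$ at infinity, $\phi=\phi_*$.

Lastly, any solution satisfies $(-\Delta+c)(\phi-1)=\A-\R-\B\in C^0_\delta$, where
\[
c=\int_0^1\partial_uf\big(x,1+s(\phi-1)\big)\,ds=-q\R+o(1).
\]
Lemma \ref{linear}(i) gives $\phi-1\in C^0_\delta$.
\end{proof}

\section{Multiplicity}\label{sec-mult}

In this section we prove Theorem \ref{number}(i). Let $\phi_*$ be the smallest solution and take $\theta=\phi_*$. All integrals, gradients and norms now refer to $\widetilde h$, which is uniformly equivalent to $h$. The function $\phi_*(1+u)$ satisfies \eqref{LE} if and only if
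\begin{equation}\label{difference}
\tD u=\B f_1(u)+\tA f_2(u),
\end{equation}
where
\[
f_1(u)=(1+u)^p-(1+u),\qquad f_2(u)=(1+u)-(1+u)^{-N-1}.
\]
Since $\Gamma<1$, Proposition \ref{alternative} gives $\lambda_1(L_{\phi_*})>0$. Therefore
\[
\|u\|^2:=\int\big(|\nabla u|^2+\widetilde cu^2\big),\qquad\widetilde c=q\B+(N+2)\tA,
\]
defines an equivalent norm on $H^1$. Since $\Gamma>0$, we have $\beta:=\max\B_->0$.

Let $F$ and $G$ be the $C^1$ functions which vanish for $u\leq0$ and satisfy
\[
F'(u)=(1+u)^p-1-pu,\qquad G'(u)=(1+u)^{-N-1}-1+(N+1)u
\]
for $u\geq0$. As $n\leq5$, we have $p>2$. Hence $0\leq F'\leq C(u^2+|u|^p)$ and $0\leq G'\leq C\min\{|u|,u^2\}$. The functional
\[
I(u)=\frac12\|u\|^2+\int\B F(u)-\int\tA G(u)
\]
is thus of class $C^1$ on $H^1$, and $I(u)=\frac12\|u\|^2+O(\|u\|^3)$ near $0$. Its nonnegative critical points solve \eqref{difference} weakly. Let $S$ be the best constant in the inequality $S\|u\|^2_{L^N}\leq\|\nabla u\|_{L^2}^2$ on $\mathbb R^n$, and put
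\[
\alpha_*=\frac1nS^{n/2}\beta^{1-n/2}.
\]

\begin{lemma}\label{level}
There is a sequence $u_j\in H^1$ with $I'(u_j)\to0$ and $I(u_j)\to\alpha\in(0,\alpha_*)$.
\end{lemma}

\begin{proof}
Let $r$ be the distance from a minimum point of $\B$, so that $\B=-\beta+O(r^2)$. Let $\zeta_0$ be a cutoff function equal to $1$ near this point and supported in a small ball on which $\B\leq-\beta/2$. Put
\[
U=\zeta_0\Big(\frac{\eps}{\eps^2+r^2}\Big)^{\frac{n-2}2},\qquad e=\eps^{\frac{n-2}2}.
\]
The usual computation in normal coordinates \cite{Au,BN} gives constants $K_1,K_2>0$ with $K_1=SK_2^{2/N}$ and
\[
\int|\nabla U|^2=K_1+o(e),\quad-\int\B U^N=\beta K_2+o(e),\quad\int U^2=o(e),\quad\int U^p\geq\frac eC .
\]
Indeed, the errors are $O(\eps)$, $O(\eps^2|\log\eps|)$ and $O(\eps^2)$ for $n=3$, $4$ and $5$ respectively.

For $u\geq0$ we have $F(u)\geq u^N/N+u^p-Cu^2$. For $u\geq1$ this follows from $(1+u)^N\geq u^N+Nu^p$, and for $u\leq1$ from $F\geq0$ and $p>2$. Since $G\geq0$, we obtain for $t\geq0$
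\[
I(tU)\leq\frac{t^2}2\big(K_1+o(e)\big)-\frac{t^N}N\big(\beta K_2+o(e)\big)-\frac{t^pe}{C}.
\]
The maximum of $K_1t^2/2-\beta K_2t^N/N$ is $\alpha_*$. For small $\eps$, the right hand side above is less than $\alpha_*/2$ outside a fixed compact subinterval of $(0,\infty)$, and on that subinterval its last term dominates the errors. Hence $\sup_{t\geq0}I(tU)<\alpha_*$.

Moreover, $I(tU)\to-\infty$ as $t\to\infty$, and $I$ has a positive lower bound on a small sphere about $0$. The mountain pass theorem without the Palais--Smale condition \cite[Theorem 2.2]{BN} now gives the required sequence, with $0<\alpha\leq\sup_{t\geq0}I(tU)$.
\end{proof}

\begin{lemma}
A subsequence of $u_j$ converges weakly to a critical point $u\geq0$ of $I$ with $u\not\equiv0$.
\end{lemma}

\begin{proof}
Testing $I'(u_j)$ with $(u_j)_-$ shows that $\|(u_j)_-\|\to0$. Testing with a fixed $\xi\in C_c^\infty(M)$ gives
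\begin{equation}\label{tested}
\int\xi\B F'(u_j)=O(1+\|u_j\|).
\end{equation}
A direct computation and Taylor's formula with $p>2$ give
\[
NF(u)-uF'(u)=F'(u)-\tfrac{pq}2u_+^2\geq0 .
\]
Since $G'$ is convex and $G'(0)=0$, we have $G\leq\frac12uG'$. Hence $NG-uG'\leq\frac q2uG'\leq\frac q2(N+1)u_+^2$. Let $\zeta\in C_c^\infty(M)$ satisfy $0\leq\zeta\leq1$ and $\zeta=1$ on $Z$, so that $\B\geq\zeta\B$. Then
\begin{equation}\label{PS}
\begin{split}
NI(u_j)-I'(u_j)u_j\geq{}&\frac q2\|u_j\|^2-\frac q2\int\big(p\zeta\B+(N+1)\tA\big)(u_j)_+^2\\
&+\int\zeta\B F'(u_j).
\end{split}
\end{equation}

Suppose that $\|u_j\|\to\infty$ along a subsequence, and let $w\geq0$ be a weak limit of $u_j/\|u_j\|$. Dividing \eqref{tested} by $\|u_j\|^p$ and using strong convergence in $L^p_{\mathrm{loc}}$, we find that $\B w=0$. Dividing \eqref{PS} by $\|u_j\|^2$ and using \eqref{tested} with $\xi=\zeta$, we then get $1\leq(N+1)\int\tA w^2$. On the other hand, $1\geq\|w\|^2\geq(N+2)\int\tA w^2$. These inequalities are incompatible, so $u_j$ is bounded.

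Pass to a subsequence along which $u_j\rightharpoonup u$ and $\|u_j\|^2\to\ell$. Then $u\geq0$ is a critical point, and $\ell>0$ because $\alpha>0$. Suppose that $u\equiv0$. Then $u_j\to0$ in $L^s_{\mathrm{loc}}$ for $s<N$, and \eqref{PS} gives $\ell\leq n\alpha$. From $I'(u_j)u_j\to0$ we obtain
\[
\ell\leq\beta\liminf\int|\zeta u_j|^N .
\]
Aubin's inequality \cite{Au} states that, for each $\eps>0$, all functions $y$ supported in a fixed compact set satisfy $(S-\eps)\|y\|^2_{L^N}\leq\|\nabla y\|^2_{L^2}+C_\eps\|y\|_{L^2}^2$. Since $\widetilde c\geq0$ outside $Z$, it gives $S\limsup\|\zeta u_j\|_{L^N}^2\leq\ell$. Thus $\ell\leq\beta(\ell/S)^{N/2}$, that is, $\ell\geq n\alpha_*$. This contradicts $\alpha<\alpha_*$.
\end{proof}

Weak $H^1$ solutions of equations with critical growth are locally bounded \cite{Tr,BK}, so $u$ is smooth. Outside $Z$ we have $\tD u\geq0$ by \eqref{difference}. Since $u\in L^2$, the interior estimate for subsolutions shows that $u\to0$ at infinity. Therefore $\phi_*(1+u)$ is a second solution, and Theorem \ref{number}(i) is proved.

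\section{Uniqueness}

\begin{proof}[Proof of Theorem \ref{number}(ii)]
A solution exists by Theorem \ref{existence}. If $\Gamma=0$, then $\B\geq0$ by Remark \ref{zero}. By \eqref{stable} every solution is stable, and so equals $\phi_*$.

If $\Gamma=1$, then $\lambda_1(L_{\phi_*})=0$ by Proposition \ref{alternative}(i). Let $(\phi_*,\mu)$ be the test pair in \eqref{extremal}, and let $\phi$ be any solution. The left hand side in Lemma \ref{duality} vanishes and $\mu>0$. Hence $v=(\phi_*/\phi)^q$ is constant, and $\phi=\phi_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
The rescaling multiplies $\A$ by $t^2$ and $J$ by $t^{-2/(n-1)}$, and it does not change $\R$ or $\B$. Let $\Gamma_t$ be the resulting invariant. By \eqref{criterion}, $\Gamma_t\leq1$ if and only if $t\leq t_*$.

For $t'>t$ we have $\Gamma_{t'}\leq(t'/t)^{2/(n-1)}\Gamma_t$, so $\Gamma_t<1$ implies $t<t_*$. If $\Gamma_t=1$, Proposition \ref{alternative} gives a test pair with $-\int\B\mu\dn=t^{-2/(n-1)}J>0$, so $t\geq t_*$. Hence $\Gamma_t=1$ exactly when $t=t_*$. The statements on the number of solutions now follow from Theorems \ref{non-existence}--\ref{number} and Remark \ref{zero}.

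If $\A\B_-\not\equiv0$, take $\theta=1$ and $\mu=\zeta^{2n}$, where $\zeta\not\equiv0$ is a cutoff function supported in $\{\A\B_->0\}$. Then $\int\B\mu<0$ and $J(1,\mu)<\infty$, so $t_*<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
By \eqref{assumptions}, $V(\psi)<1$ near infinity. The coefficient of the perturbed problem is therefore $\B=\B_0-\eps\chi$, where $\chi\geq0$ has compact support and is a positive constant near $x_0$. Here $\B_0\geq0$ vanishes only at $x_0$, where its Hessian is positive definite.

For $\eps=0$ we have $\lambda(Z)=\infty$ and $\Gamma=0$. By Theorem \ref{existence} and Proposition \ref{alternative}, there is a solution $\phi_0$ for some $\eps_0>0$. It is a supersolution for $0<\eps<\eps_0$. So for these $\eps$ there is a smallest solution $\phi_*$, with $c_0\leq\phi_*\leq\phi_0$, and we have $\lambda(Z)>0$ and $0<\Gamma\leq1$. If $\Gamma$ were equal to $1$, the test pair in \eqref{extremal} would violate \eqref{criterion} for $\eps_0$. Thus $\Gamma<1$.

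We work in the metric $\widetilde h=\phi_*^qh$. These metrics are uniformly equivalent to $h$ and bounded in $C^\infty_{\mathrm{loc}}$. Let $\phi_*(1+u)$ be any solution, so that $u\geq0$ solves \eqref{difference} and tends to zero. Below, constants do not depend on $\eps$ or $u$, and $o(1)$ tends to zero with $\eps$ uniformly in $u$.

Let $r$ be the distance from $x_0$ and let $X=r\nabla r$. Near $x_0$,
\[
\nabla X=\mathrm{id}+O(r^2),\qquad C^{-1}r^2-C\eps\leq\B\leq Cr^2,\qquad X(\B)\geq C^{-1}r^2 .
\]
Fix $r_0>0$ so small that, for small $\eps$, the function $r^{5/2-n}$ is superharmonic on $\{0<r\leq4r_0\}$, and
\begin{equation}\label{choice}
|\divergence X-n|\leq\tfrac14,\qquad X(\B)+\B(\divergence X-n)\geq C^{-1}r^2
\end{equation}
on this set. We also take $4r_0$ smaller than the injectivity radius at points of this set. Put $D=\{r<2r_0\}$ and
\[
m=\int_Du^2,\qquad E=\int_Dr^2|\nabla u|^2,\qquad P=\int_Dr^2(u^2+u^N).
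\]
Let $F_1(u)=\int_0^uf_1$. For $u\geq0$, both $F_1(u)$ and $uf_1(u)$ are comparable to $u^2+u^N$, and we have $f_1(u)\geq qu$ and $0\leq f_2(u)\leq(N+2)u$.

\emph{Step 1: the boundary terms.} Choose $t=C\sqrt\eps$ such that $\B\geq0$ on $\{r\geq t/2\}$. On this set $u$ is subharmonic. So for $s\geq t$ the supremum $T(s)$ of $u$ over $\{r\geq s\}$ is attained on $\{r=s\}$. The mean value inequality and comparison with $r^{5/2-n}$ on $\{t\leq r\leq2r_0\}$ give
\[
T(t)\leq Ct^{-n/2}m^{1/2},\qquad T(r_0)\leq(t/r_0)^{n-5/2}\,T(t)+T(2r_0).
\]
On $\{r\geq r_0\}$ we have $\tD u\geq bu$ for a constant $b>0$. Let $d$ be the distance from a point of $\partial D$. For a small constant $b'>0$ we have $\tD(1+b'd^2)\leq b$ on $\{d\leq r_0\}$. Comparison on this ball gives $u\leq T(r_0)(1+b'd^2)/(1+b'r_0^2)$, so
\[
T(2r_0)\leq T(r_0)/(1+b'r_0^2).
\]
Together these inequalities give $T(r_0)^2\leq Ct^{n-5}m=o(1)m$. By Lemma \ref{KO}, $u\leq C$ on $\{r_0\leq r\leq3r_0\}$, so $|\tD u|\leq Cu$ there. The interior estimates now give
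\[
u^2+u^N+|\nabla u|^2\leq o(1)\,m\quad\text{on }\partial D .
\]
Hence every boundary term in the next two steps is $o(1)m$.

\emph{Step 2: a weighted energy estimate.} The divergence theorem for $u^2X$ gives
\begin{equation}\label{hardy}
\int_Du^2\divergence X=-2\int_DuX(u)+o(1)m .
\end{equation}
Thus $(n-\frac12)m\leq2\sqrt{mE}$ for small $\eps$, that is, $m\leq4(n-\frac12)^{-2}E$. Multiply \eqref{difference} by $r^2u$ and integrate over $D$. Using $\B\geq-C\eps$, $\tA\geq0$ and \eqref{hardy}, we obtain
\[
E=-2\int_DuX(u)-\int_Dr^2u\,\tD u+o(1)m\leq(n+\tfrac12)m+C\eps P .
\]
For $n\geq6$ we have $4(n+\frac12)<(n-\frac12)^2$. It follows that
\begin{equation}\label{energy}
m+E\leq C\eps P .
\end{equation}

\emph{Step 3: a Pohozaev identity.} Multiply \eqref{difference} by $Y=X(u)+\frac{n-2}2u$ and integrate over $D$. Since $\nabla X=\mathrm{id}+O(r^2)$,
\[
\int_DY\tD u=\int_D\Big(\tfrac12(\divergence X-n+2)|\nabla u|^2-\langle\nabla_{\nabla u}X,\nabla u\rangle\Big)+o(1)m=O(m+E).
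\]
The term $\int_D\tA f_2(u)Y$ is also $O(m+E)$. The remaining term is
\[
\begin{split}
\int_D\B f_1(u)Y={}&-\int_D\big(X(\B)+\B(\divergence X-n)\big)F_1(u)\\
&-\frac{n-2}2\int_D\B\big(NF_1(u)-uf_1(u)\big)+o(1)m .
\end{split}
\]
Here
\[
NF_1(u)-uf_1(u)=(1+u)^p-1-pu-\tfrac q2u^2 .
\]
Since $n\geq6$, we have $p\leq2$, so this expression is $O(u^2)$ uniformly for $u\geq0$. By \eqref{choice} we conclude that $P\leq C(m+E)$.

Combined with \eqref{energy}, this gives $P\leq C\eps P$. For small $\eps$ we get $P=0$. Thus $u=0$ on $D$, and $T(r_0)=0$ by Step 1. Hence $u\equiv0$.
\end{proof}

\end{document}
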